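# Cutting a surface into a disk, one ear at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erickson and Har-Peled showed that a minimum cut graph of a polyhedral surface of genus $g$ and complexity $n$ can be approximated within a factor $O(\log^2 g)$ in $O(g^2n\log n)$ time. We give a short proof of a stronger statement: factor $O(\log g)$ in $O(gn\log n)$ time. The algorithm runs Dijkstra's algorithm at most $2g+1$ times on one fixed graph. The analysis is a counting argument on the boundary of the optimal disk. We also give a short proof of their exact algorithm.

## 1. Introduction

Let $M$ be a connected polyhedral surface, orientable or not, with genus $g$, with $k$ boundary components, and with $n$ vertices, edges and faces in total. The edges have arbitrary nonnegative weights $w$. A *cut graph* is a subgraph along which $M$ can be cut into a single disk. We want one of minimum weight.

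**Previous results.** The main algorithmic theorem of Erickson and Har-Peled [8, Theorem 6.6] gives an $O(\log^2 g)$-approximation in $O(g^2n\log n)$ time. For $g=0$ it gives factor $2$ in $O(n\log n)$ time. They also prove NP-hardness, give an exact $n^{O(g+k)}$-time algorithm, and conjecture that an approximately minimum cut graph can be found in $O(gn\log n)$ time.

Colin de Verdière [5] solved the variant with a prescribed vertex set. For closed surfaces, Cohen-Addad and de Mesmay [4] gave a $(1+\varepsilon)$-approximation in time $f(\varepsilon,g)n^3$, which calls the approximation of [8] as a subroutine. Cohen-Addad, Colin de Verdière, Marx and de Mesmay [3] showed that exact algorithms need $n^{\Omega(g/\log g)}$ time under the Exponential Time Hypothesis.

I know of no better polynomial-time ratio than that of [8], and of no essentially different proof. That proof has five parts:

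1. an algorithm for shortest non-separating cycles through a given vertex, which later work [2, 9] allows one to simplify;
2. a 2-approximation of the globally shortest non-separating cycle, by contracting each of $O(g)$ shortest paths;
3. a girth bound for cubic graphs and a cycle-packing argument, showing that this cycle is short;
4. repeated surgery on the surface, with a comparison of the optima of the successive surfaces;
5. an approximate Steiner tree of the punctures.

**What is new.** We prove the following, which contains [8, Theorem 6.6] and achieves the conjectured running time.

> **Theorem 1.** A deterministic algorithm computes, in $O((g+1)\,n\log n)$ time, a cut graph of $M$ whose weight is at most $14+8\ln(2g)$ times the minimum if $g\ge1$, and at most twice the minimum if $g=0$.

Parts 1–4 are replaced by a three-step loop (Section 3), one counting lemma (Section 4), and a short argument to choose a starting vertex. Part 5 remains only for the original boundary components, and we include its proof.

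Section 6, which is not needed for Theorem 1, reproves the exact algorithm. We do not revisit NP-hardness, whose proof in [8] is already a direct reduction.

**Borrowed ideas.** Finding loops from a shortest-path forest and the complementary dual graph is standard [5, 6, 8, 9]. Here we recompute the forest in each round from everything cut so far. Bounding the $j$-th largest cost by $O(1/j)$ times the optimum follows the analysis of greedy online Steiner trees [1, 11]. The Steiner tree algorithm is Mehlhorn's [12]. The new ingredient is Lemma 3.

## 2. Setting

As in [8], collapse each boundary circle of $M$ to a vertex, called a *puncture*. This gives a closed surface $\Sigma$, a set $P$ of $k$ punctures, and a graph $\Gamma=(V,E)$ on $\Sigma$ whose $f$ faces are open disks. Loops and parallel edges are allowed. Euler's formula reads
$$|V|-|E|+f=2-\beta,$$
where $\beta=2g$ if $\Sigma$ is orientable and $\beta=g$ otherwise.

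The interior of $M$ is $\Sigma\setminus P$. So a cut graph is the same as a subgraph $X$ of $\Gamma$ that contains $P$ and whose complement $\Sigma\setminus X$ is an open disk.

Unless $X$ is a single vertex, cutting along it gives a closed disk $D$ and a gluing map $\pi\colon D\to\Sigma$. This map sends the boundary $\partial D$ onto $X$, covering each edge twice. In particular, $X$ is connected.

We use three textbook facts.

- **(F1)** Attaching or deleting a pendant edge of a subgraph does not change its complement, up to homeomorphism.
- **(F2)** For a spanning subgraph $K$, let $Q(K)$ be the dual graph with a node for each face of $\Gamma$ and an edge for each edge of $\Gamma$ *not* in $K$. Then $\Sigma\setminus K$ consists of the open faces glued in the pattern $Q(K)$. It is connected exactly when $Q(K)$ is, and it is an open disk when $Q(K)$ is a tree.
- **(F3)** The parity of the number of crossings of two transverse closed curves is invariant under homotopy [10, Chapter 2]. No orientation is needed.

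**Ears.** Let $S$ be a nonempty set of vertices. One run of Dijkstra's algorithm gives the distance $d(v)$ from $S$ to every vertex $v$, and a spanning forest of shortest paths with one tree rooted at each vertex of $S$. The *ear* of an edge $e=uv$ is the walk that goes from the root of $u$ to $u$ in the forest, across $e$, and from $v$ to its root. Its length is
$$d(u)+w(e)+d(v).$$

## 3. The algorithm

Start with a tree $H_0$ containing $P$, to be chosen in Section 5. It may be a single vertex. For $i=1,\dots,\beta$, perform the following *round*.

> 1. Compute a shortest-path forest $F$ from the vertices of $H_{i-1}$.
> 2. Take any cycle in the dual graph $Q(H_{i-1}\cup F)$, and regard it as a closed curve $\lambda_i$ on $\Sigma$.
> 3. Among the edges crossed by $\lambda_i$, take an edge $e_i$ with the shortest ear. Add this ear to $H_{i-1}$ to obtain $H_i$.

Output $H_\beta$. Each round takes $O(n\log n)$ time. Write $\ell_i$ for the length of the ear added in round $i$.

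**Lemma 2.** *Every round can be performed, and $H_\beta$ is a cut graph. Moreover, for every round $i$:*

*(a) $H_{i-1}$ is disjoint from $\lambda_i$, and every walk in $\Gamma$ that starts in $H_{i-1}$ and crosses $\lambda_i$ has length at least $\ell_i/2$.*

*(b) $H_i$ contains a cycle $C_i$ that crosses $\lambda_i$ exactly once.*

*(c) Every cut graph meets both $C_i$ and $\lambda_i$.*

*Proof.* We show by induction that $H_i$ is connected, has $|V(H_i)|-1+i$ edges, and has connected complement. For the tree $H_0$ this follows from (F1), which also shows that $H_0$ is a cut graph when $\beta=0$.

In round $i$, the spanning subgraph $K=H_{i-1}\cup F$ arises from $H_{i-1}$ by attaching pendant edges. So it has $|V|-2+i$ edges and connected complement. Hence $Q(K)$ is connected, with $f$ nodes and
$$|E|-|V|+2-i=f+\beta-i\ \ge\ f$$
edges. It therefore contains a cycle $\lambda_i$.

Deleting an edge of this cycle leaves $Q(K)$ connected. Thus $Q(K+e_i)$ is connected, and it is a tree when $i=\beta$. The graph $H_i$ arises from $K+e_i$ by deleting pendant edges. So (F1) and (F2) complete the induction and show that $H_\beta$ is a cut graph.

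(a) The curve $\lambda_i$ avoids $K$, which contains $H_{i-1}$. Suppose a walk from $H_{i-1}$ traverses, from $u$ to $v$, an edge $e$ crossed by $\lambda_i$. Its length is at least $d(u)+w(e)$, and also at least $d(v)$. These two numbers sum to at least $\ell_i$.

(b) Join the ends of $e_i$ by a path in the connected graph $H_i-e_i\subseteq K$.

(c) By (b) and (F3), neither curve is contractible, so neither lies in an open disk. ∎

## 4. Few ears are long

Fix a minimum cut graph $X$, of weight $W$. Call round $i$ *anchored* if $H_{i-1}$ meets $X$. By Lemma 2(c), every round after the first is anchored.

The idea is to divide the boundary of the optimal disk into $N$ short arcs. A long ear must either touch a new arc or connect two arcs that were not yet connected within the disk. Each of these can happen fewer than $N$ times.

**Lemma 3.** *For every integer $N\ge1$, at most $2N-2$ anchored rounds have $\ell_i>4W/N$.*

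*Proof.* We may assume $\beta\ge1$. Let $\pi\colon D\to\Sigma$ be the gluing map of the disk obtained by cutting along $X$. Going around $\partial D$ assigns each boundary vertex a position in $[0,2W]$. Divide this interval into $N$ equal parts. This partitions the boundary vertices into at most $N$ paths, called *arcs*, each of length at most $2W/N$.

Call an arc *active at time $i$* if its image under $\pi$ meets $H_i$. Let $Y_i\subseteq D$ be the union of $\pi^{-1}(H_i)$ and the arcs active at time $i$. Partition the arcs into *classes*: two active arcs are in the same class if they lie in the same component of $Y_i$, and each inactive arc is a class by itself.

As $i$ increases, active arcs stay active and classes can only merge. At the start of an anchored round, some arc is already active. So at most $N-1$ anchored rounds activate an arc, and at most $N-1$ merge classes. It suffices to show that a round with $\ell_i>4W/N$ does at least one of these two things. Suppose it does neither.

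Every edge in the image of an arc active at time $i-1$ lies on a walk from $H_{i-1}$ of length at most $2W/N<\ell_i/2$. By Lemma 2(a),
$$\pi(Y_{i-1})\ \text{ is disjoint from }\ \lambda_i. \tag{1}$$

The cycle $C_i$ meets $X$. Split it at every vertex it shares with $X$. Each piece is an edge of $X$ or has its interior in $\Sigma\setminus X$. In either case, the piece equals $\pi(p)$ for a path $p$ in $D$ between two boundary vertices.

Since $p\subseteq\pi^{-1}(H_i)$, the arcs containing its ends are active and in the same class at time $i$. By assumption, this was already true at time $i-1$. So $Y_{i-1}$ contains a path $q$ with the same ends as $p$. Since $D$ is a disk, $p$ and $q$ are homotopic with their ends fixed.

Replace every piece $\pi(p)$ by the corresponding $\pi(q)$. The result is a closed walk homotopic to $C_i$, and by (1) it never crosses $\lambda_i$. But $C_i$ crosses $\lambda_i$ exactly once. This contradicts (F3). ∎

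Take $N=\lceil j/2\rceil$, so that $2N-2<j$. Then the $j$-th longest ear among the anchored rounds has length at most $4W/N\le 8W/j$. For $g\ge1$, summing over $j$ gives
$$\sum_{i\text{ anchored}}\ell_i\ \le\ 8W\Big(1+\frac12+\dots+\frac1\beta\Big)\ \le\ (8+8\ln(2g))\,W. \tag{2}$$

## 5. The initial tree, and the proof of Theorem 1

It remains to choose $H_0$ so that it is cheap, and so that the first ear is cheap if round 1 is not anchored.

### Surfaces without boundary

If $g=0$, a single vertex is an optimal cut graph. Otherwise, run one trial round from an arbitrary vertex $r$. Let $s$ be a vertex of the resulting ear that is farthest from $r$. Discard the trial and set $H_0=\{s\}$.

We claim that now $\ell_1\le 6W$. Let $\delta(v)$ be the distance from $v$ to $X$. Consider a first round started from any single vertex $v$. Since $X$ is connected and crosses $\lambda_1$, some walk from $v$ of length at most $\delta(v)+W$ crosses $\lambda_1$. By Lemma 2(a),
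$$\text{the first ear from } v \text{ has length at most } 2\delta(v)+2W. \tag{3}$$

The trial ear is a closed walk through $r$ and $s$. By Lemma 2(c), it also passes through a vertex $z$ of $X$. By the choice of $s$, we have $\operatorname{dist}(r,s)\ge\operatorname{dist}(r,z)\ge\delta(r)$. So the trial ear has length at least
$$\operatorname{dist}(r,z)+\operatorname{dist}(z,s)+\operatorname{dist}(s,r)\ \ge\ 2\delta(r)+\delta(s).$$
Comparing with (3) for $v=r$ gives $\delta(s)\le2W$. Then (3) for $v=s$ gives $\ell_1\le6W$.

### Surfaces with boundary

Here $H_0$ and $X$ both contain the nonempty set $P$, so every round is anchored. Following [12], we find a tree $H_0$ of weight at most $2W$.

Compute a shortest-path forest from $P$. Regard each ear as a link between its two roots, weighted by its length. Take a minimum spanning tree of these links on $P$, and let $H_0$ be a spanning tree of the union of $P$ and the chosen ears. This takes $O(n\log n)$ time, since the union can be formed by marking each forest edge at most once.

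To bound the weight, walk around a spanning tree of $X$. This yields $k-1$ walks between punctures, of total length at most $2W$, that link $P$ into a tree. Removing one of these walks splits $P$ into two parts. That walk contains an edge whose ends have their roots in different parts. The ear of this edge reconnects the parts and is no longer than the walk. Replacing the walks one at a time in this way gives a spanning tree of links of total length at most $2W$. Hence $w(H_0)\le2W$.

### Conclusion

The output is a cut graph by Lemma 2, and its weight is at most $w(H_0)+\sum_i\ell_i$. If $g=0$, there are no rounds and the weight is at most $2W$. If $g\ge1$, then $H_0$ and the possibly unanchored first ear together cost at most $6W$. By (2), the total is at most $(14+8\ln(2g))\,W$.

The choice of $H_0$ and each of the $\beta\le2g$ rounds take $O(n\log n)$ time. This proves Theorem 1. ∎

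## 6. The exact algorithm

The proof of the next theorem in [8] uses an exchange argument with six orientable and six non-orientable cases. The approach of [5] uses relative homology. We keep the exchange idea of [8] but, as in [5], measure distances to all branch points at once. One parity observation then replaces the cases.

> **Theorem 4** ([8, Theorem 4.3]). A minimum cut graph can be computed in $n^{O(g+k)}$ time.

*Proof.* We exclude the trivial case $g=0$, $k\le1$. Add $2^j\varepsilon$ to the weight of the $j$-th edge, where $\varepsilon$ is a symbolic infinitesimal. This has polynomial overhead, and it makes all weights positive and all shortest paths unique. Let $X$ be a minimum cut graph for the new weights. It is also minimum for the old weights.

By (F1), every leaf of $X$ is a puncture. Let $B$ consist of $P$ and the vertices of degree at least $3$ in $X$; if this set is empty, let $B$ be any one vertex of $X$. Euler's formula gives $\sum_{v\in X}(\deg_X v-2)=2\beta-2$. Hence $|B|\le2\beta+2k$, and $B$ divides $X$ into $|B|+\beta-1$ possibly closed paths, called *branches*.

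Let $d$ and $d_X$ denote distance from $B$ in $\Gamma$ and in $X$, respectively. We claim that $d=d_X$ on the vertices of $X$.

Suppose not. Take a shortest path from $B$ to a vertex where $d<d_X$, and split it at its vertices in $X$. Some piece $q$, from $y$ to $x$, satisfies
$$w(q)<d_X(x)-d_X(y).$$
Then $x\notin B$, and $q$ is not an edge of $X$. So $q$ splits the disk $\Sigma\setminus X$ into two disks.

Call an edge of $X\cup q$ *dividing* if it has different disks on its two sides. Going around a vertex, we change disks an even number of times, so each vertex has even degree in the graph of dividing edges. The edges of $q$ are dividing, so some edge of $X$ at $x$ is dividing too.

Leave $x$ by that edge and follow the branch until first reaching $B$ or $y$. Call this path $p$. Its interior vertices have degree $2$ in $X\cup q$, so all its edges are dividing. Wherever it ends,
$$w(p)\ge d_X(x)-d_X(y)>w(q).$$
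Deleting the interior of $p$ from $X\cup q$ glues the two disks along one arc and removes no puncture. The result is a lighter cut graph. This contradiction proves the claim.

So the unique shortest path to $B$ from any vertex of a branch runs along that branch, either backward or forward. Count the first vertex as going backward and the last as going forward. At some edge the direction switches, and the branch is the ear of that edge with respect to $B$. Thus $X$ is a union of $|B|+\beta-1$ ears.

Enumerate all nonempty sets $B\supseteq P$ of at most $2\beta+2k$ vertices, and all sets of $|B|+\beta-1$ edges. For each of these $n^{O(g+k)}$ choices, form the union of the ears. Test in polynomial time whether it is a cut graph, by cutting along it and checking connectivity and Euler characteristic. Return the lightest cut graph found. ∎

## References

For general background, see the survey [7].

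1. N. Alon and Y. Azar. On-line Steiner trees in the Euclidean plane. *Discrete Comput. Geom.* 10, 1993.
2. S. Cabello, É. Colin de Verdière and F. Lazarus. Algorithms for the edge-width of an embedded graph. *Comput. Geom.* 45, 2012.
3. V. Cohen-Addad, É. Colin de Verdière, D. Marx and A. de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. *J. ACM* 68, 2021. arXiv:1903.08603.
4. V. Cohen-Addad and A. de Mesmay. A fixed parameter tractable approximation scheme for the optimal cut graph of a surface. *Proc. ESA*, 2015. arXiv:1507.01688.
5. É. Colin de Verdière. Shortest cut graph of a surface with prescribed vertex set. *Proc. ESA*, 2010.
6. D. Eppstein. Dynamic generators of topologically embedded graphs. *Proc. SODA*, 2003.
7. É. Colin de Verdière. Computational topology of graphs on surfaces. *Handbook of Discrete and Computational Geometry*, 3rd ed., Chapter 23. arXiv:1702.05358.
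8. J. Erickson and S. Har-Peled. Optimally cutting a surface into a disk. *Discrete Comput. Geom.* 31(1):37–59, 2004. Theorem numbers refer to arXiv:cs/0207004.
9. J. Erickson and K. Whittlesey. Greedy optimal homotopy and homology generators. *Proc. SODA*, 1038–1046, 2005.
10. V. Guillemin and A. Pollack. *Differential Topology*. Prentice-Hall, 1974.
11. M. Imase and B. M. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.* 4, 1991.
12. K. Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. *Inform. Process. Lett.* 27, 1988.
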